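\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thethm\ }}{\medskip}
\newenvironment{proof}{\medskip\noindent{\it Proof.\ }}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\an}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Joyce's theorem on\\
ruled special Lagrangian 3-folds in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{s1}

This paper concerns special Lagrangian 3-folds (SL 3-folds) in $\C^3$
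which are swept out by a 2-parameter family of real lines. Examples were
found by Harvey and Lawson \cite{HaLa} and Borisenko \cite{Bori}, and the
general theory is due to Bryant \cite{Brya} and Joyce~\cite{Joyc}.

Once the lines are oriented, such a 3-fold takes the form
\[
N=\bigl\{r\,\phi(\sigma)+\psi(\sigma):\sigma\in\Sigma,\ r\in\R\bigr\},
\]
where $\Sigma$ is a surface, the unit vector $\phi$ gives the direction of
each line, and $\psi$ gives a point on it. The special Lagrangian condition
is quadratic in the derivatives of $\psi$. Joyce's main theorem
\cite[Th.~5.5]{Joyc} says that, unless $N$ is planar, this condition is
equivalent to a system which is {\it linear}\/ in $\psi$. His proof uses the
Cauchy--Kowalevsky and Cartan--K\"ahler theorems to produce extra rulings,
and then a theorem of Bryant to show that extra rulings force $N$ to be
planar.

We shall give a direct proof which needs none of these. It rests on the
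fact that an SL 3-plane is closed under the cross product of $\C^3$. For
coordinates $(s,t)$ on $\Sigma$, put $D=\pd_t-\phi\times\pd_s$. One can
always choose the coordinates so that $D\psi$ is a multiple of $\phi$, and
the difficulty is to show that $\eta=D\phi$ then vanishes. If it does not,
the tangent plane of $N$ all along each line must be
$\an{\phi,\eta,\phi\times\eta}$. Commuting $D$ with $\pd_s$ and $\pd_t$
shows that this plane is constant.

Sections \ref{s2} and \ref{s3} contain the definitions and two lemmas, and
\S\ref{s4} compares our argument with earlier ones. The argument just
outlined is Proposition \ref{key}, and Joyce's theorem follows as Theorem
\ref{main}. We obtain it without two of the standing assumptions of
\cite[\S 5]{Joyc}: the map $\phi$ need not be an immersion, and real
analyticity is a conclusion rather than a hypothesis. In \S\ref{s6} we
deduce Joyce's second main result, on holomorphic vector fields.

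\section{Special Lagrangian geometry in $\C^3$}
\label{s2}

Give $\C^3$ its Euclidean metric $g$, its K\"ahler form $\omega$, and the
3-form $\Omega=\dd z_1\wedge\dd z_2\wedge\dd z_3$. Angle brackets denote
real linear span.

\begin{dfn} A real 3-plane $P\subset\C^3$ is {\it special Lagrangian}\/ if
$\omega|_P=0$ and $\Im\Omega|_P=0$. An immersed 3-fold is {\it special
Lagrangian}\/ if its tangent planes are. By \cite[Cor.~III.1.11]{HaLa}, this
is the same as being calibrated by $\Re\Omega$ for a suitable orientation.

As in \cite[\S 5.1]{Joyc}, the {\it cross product}\/ on $\C^3$ is
\[
\bu\times\bv=(\bar u_2\bar v_3-\bar u_3\bar v_2,\
\bar u_3\bar v_1-\bar u_1\bar v_3,\ \bar u_1\bar v_2-\bar u_2\bar v_1).
\]
It satisfies $g(\bu\times\bv,\bw)=\Re\Omega(\bu,\bv,\bw)$. So it is real
bilinear, antisymmetric and $\SU(3)$-equivariant, and $\bu\times\bv$ is
orthogonal to $\bu$ and $\bv$. On $\R^3$ it is the usual vector product.
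\end{dfn}

The following standard lemma is all the linear algebra we need.

\begin{lem}\label{alg}
{\rm(a)} Every SL\/ $3$-plane $P$ is closed under\/ $\times$, and\/
$(P,g,\times)$ is isomorphic to Euclidean $\R^3$ with its vector product.

{\rm(b)} If\/ $\bu,\bv$ are independent over\/ $\R$ and\/
$\omega(\bu,\bv)=0$, then $\an{\bu,\bv,\bu\times\bv}$ is an SL\/ $3$-plane.
\end{lem}

\begin{proof} An orthonormal basis of $P$ forms the columns of a unitary
matrix, as $\omega|_P=0$, and its determinant is real, as $\Im\Omega|_P=0$.
After changing the sign of one column if necessary, we have $P=A\R^3$ with
$A\in\SU(3)$, which gives (a). In (b), an orthonormal basis of
$\an{\bu,\bv}$ forms the first two columns of some $A\in\SU(3)$, and then
$\an{\bu,\bv,\bu\times\bv}=A\R^3$.
\end{proof}

We also use two classical facts from analysis, both of which enter
\cite{Joyc} too.
\begin{itemize}
\item[(I)] {\it Isothermal coordinates}\/ \cite{Cher}. If $J$ is a smooth
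almost complex structure on a surface, then near each point there are smooth
coordinates $(s,t)$ with $J\pd_s=\pd_t$.
\item[(II)] {\it Analytic regularity}\/ \cite{Morr}. Smooth solutions of real
analytic elliptic systems are real analytic. This applies to systems
$\xi_{ss}+\xi_{tt}=F(s,t,\xi,\xi_s,\xi_t)$ with $F$ real analytic. It also
shows that SL 3-folds, being minimal, are real analytic submanifolds
\cite[Th.~III.2.7]{HaLa}.
\end{itemize}

\section{Ruled 3-folds}
\label{s3}

We use a definition which allows some singularities.

\begin{dfn}\label{ruled}
Let $\Sigma$ be a connected smooth surface, and let
$\phi:\Sigma\to{\cal S}^5$ and $\psi:\Sigma\to\C^3$ be smooth, where
${\cal S}^5\subset\C^3$ is the unit sphere. Define
\[
\Phi:\Sigma\times\R\to\C^3,\qquad
\Phi(\sigma,r)=r\,\phi(\sigma)+\psi(\sigma).
\]
Call $(\sigma,r)$ {\it regular}\/ if $\Phi$ is an immersion there. In
coordinates $(s,t)$ on $\Sigma$, with subscripts for partial derivatives, the
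tangent plane at a regular point is
\[
T_{\sigma,r}=\an{\phi,\Phi_s,\Phi_t}
=\an{\phi,\ r\phi_s+\psi_s,\ r\phi_t+\psi_t}.
\]
If every line $\{\sigma\}\times\R$ contains a regular point, we call the
image $N$ of $\Phi$, with this parametrization, an {\it r-oriented ruled\/
$3$-fold}. It is {\it special Lagrangian}\/ if $T_{\sigma,r}$ is special
Lagrangian at every regular point, and {\it planar}\/ if it lies in an
affine 3-plane.
\end{dfn}

This includes the r-oriented ruled submanifolds of \cite[Def.~3.1]{Joyc},
for which all points are regular. It also includes the setting of
\cite[\S 5]{Joyc}, where $\phi$ is an immersion, so that $(\sigma,r)$ is
regular for large $|r|$. When $\phi$ is an immersion, Joyce calls $(s,t)$
{\it oriented conformal coordinates}\/ if they are conformal for $\phi^*(g)$
and $\Re\Omega(\phi,\phi_s,\phi_t)>0$.

Adding a function multiple of $\phi$ to $\psi$ only shifts the parameter
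along each line. In particular, we are free to {\it normalize}\/ $\psi$ by
$g(\phi,\psi)\equiv0$.

Our second lemma says that planarity can be tested locally. For real
analytic $\phi,\psi$ it is just the identity theorem.

\begin{lem}\label{cont}
Let\/ $N$ be an r-oriented ruled SL\/ $3$-fold. If\/ $\Phi(U\times\R)$ lies
in an affine $3$-plane $\Pi$ for some nonempty open $U\subset\Sigma$, then
$N\subset\Pi$.
\end{lem}

\begin{proof} Let $V\supset U$ be the interior of the set of points of
$\Sigma$ whose lines lie in $\Pi$, and let $\sigma\in\overline V$. Choose a
connected open neighbourhood $W$ of $\sigma$ and an open interval $I$ such
that all points of $W\times I$ are regular. By (II), $\Phi|_{W\times I}$ is
a connected real analytic immersed submanifold. Its nonempty open subset
$(W\cap V)\times I$ maps into $\Pi$, so all of it does. Hence the lines over
$W$ lie in $\Pi$, and $\sigma\in V$. Thus $V$ is open and closed, and
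$V=\Sigma$.
\end{proof}

\section{Review of earlier proofs}
\label{s4}

Joyce \cite[Prop.~5.1]{Joyc} expands the special Lagrangian equations in
powers of $r$, and solves them at each point in an adapted basis. He finds
that either $\psi$ satisfies the desired linear equation, or $\dd\psi$ takes
values in $\an{\phi,\phi_s,\phi_t}$. To deal with the second case he solves
a Cauchy problem starting from each analytic curve in $\Sigma$, and
identifies the solution with $N$ by the uniqueness theorem
\cite[Th.~III.5.5]{HaLa}. This gives $N$ infinitely many rulings
\cite[Props.~5.3, 5.4]{Joyc}. He concludes by quoting Bryant's theorem
\cite[Th.~6]{Brya} that an SL 3-fold with more than two rulings is planar.
Lotay \cite[\S 6]{Lota1} extends the evolution equation approach to
associative 3-folds in $\R^7$.

Bryant \cite[\S 3.7]{Brya} works with moving frames and the cubic form
defined by the second fundamental form. He describes ruled SL 3-folds
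locally as holomorphic curves for an almost CR structure on the space of
lines in $\C^3$. This is a coordinate-free counterpart of Joyce's equations.

Three ideas in our proof have precedents. Lotay \cite[\S 4]{Lota2} uses a
cross product to put a complex structure on the base of a ruling by
2-planes. Joyce differentiates the equation for $\phi$ in proving
\cite[Th.~6.1]{Joyc}, which is a case of our identity \eqref{comm}. Finally,
when the tangent plane is constant along the lines, the conformality we need
is closely related to a known property of the splitting tensor of a minimal
3-fold with relative nullity. Dajczer, Kasioumis, Savas-Halilaj and Vlachos
\cite[\S 3]{DKSV} derive that property from the Codazzi equation, whose role
is played here by \eqref{comm}. No result reviewed in this section is used
below.

\section{The linear equations for ruled SL 3-folds}
\label{s5}

We keep the notation of Definition \ref{ruled}. Given coordinates $(s,t)$ on
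an open set $U\subset\Sigma$, define
\[
D\xi=\xi_t-\phi\times\xi_s\qquad\text{for smooth $\xi:U\to\C^3$.}
\]
For a real function $h$, and for $a$ equal to $s$ or $t$, the product rule
gives
\begin{align}
D(h\xi)&=h\,D\xi+h_t\,\xi-h_s\,\phi\times\xi,\label{leib}\\
(D\xi)_a&=D(\xi_a)-\phi_a\times\xi_s.\label{comm}
\end{align}

\subsection{The complex structure on $\Sigma$}

Let $N$ be special Lagrangian and $(\sigma,r)$ regular. By Lemma
\ref{alg}(a), the map $\bv\mapsto\phi\times\bv$ induces a complex structure
on $T_{\sigma,r}/\an{\phi}$. We identify this quotient with $T_\sigma\Sigma$
using $r\,\dd\phi+\dd\psi$, and obtain a complex structure $J_{\sigma,r}$ on
$T_\sigma\Sigma$, depending smoothly on $(\sigma,r)$. By construction,
\begin{equation}\label{J}
J_{\sigma,r}\pd_s=\pd_t\quad\Longleftrightarrow\quad
r\,D\phi+D\psi\in\an{\phi}\ \text{ at $\sigma$.}
\end{equation}
The next proposition, which is the heart of the paper, shows that
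$J_{\sigma,r}$ does not depend on $r$.

\begin{prop}\label{key}
Let\/ $N$ be a non-planar, r-oriented, ruled SL\/ $3$-fold. Let\/ $(s,t)$ be
coordinates on $U\subset\Sigma$ and\/ $c\in\R$, and suppose that\/
$(\sigma,c)$ is regular and\/ $J_{\sigma,c}\pd_s=\pd_t$ for all\/
$\sigma\in U$. Then $D\phi=0$ and\/ $D\psi\in\an{\phi}$ on~$U$.
\end{prop}

\begin{proof} Replacing $\psi$ by $\psi+c\phi$, we may take $c=0$. Then
$D\psi=f\phi$ for a smooth function $f$, by \eqref{J}. Put $\eta=D\phi$,
which is orthogonal to $\phi$ as $|\phi|=1$. Suppose $\eta\not\equiv0$.
Shrink $U$ so that it is connected and $\eta$ is nowhere zero on it, and set
\[
P=\an{\phi,\ \eta,\ \phi\times\eta}.
\]

{\it Step 1: $P$ is the tangent plane along each line.} Fix $\sigma\in U$.
For small $r\ne0$ the point $(\sigma,r)$ is regular. Since $T_{\sigma,r}$ is
closed under $\times$, it contains
\[
\Phi_t-\phi\times\Phi_s=r\eta+f\phi.
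\]
So it contains $\eta$, and equals $P$ by Lemma \ref{alg}(a). In particular
$P$ is closed under $\times$. Also $P$ contains $r\phi_a+\psi_a$ for more
than one value of $r$, so
\[
\phi_s,\ \phi_t,\ \psi_s,\ \psi_t\in P.
\]
As $(\sigma,0)$ is regular, $\phi,\psi_s,\psi_t$ is a frame for the rank 3
bundle $P$ over $U$.

{\it Step 2: $D$ takes sections of\/ $P$ to sections of\/ $P$.} By
\eqref{leib} it is enough to check this on a frame. We have
$D\phi=\eta\in P$, and \eqref{comm} gives
\[
D(\psi_a)=(f\phi)_a+\phi_a\times\psi_s\in P.
\]

{\it Step 3: $P$ is constant.} As $\phi_a$ is a section of $P$, Step 2 and
\eqref{comm} give
\[
\eta_a=D(\phi_a)-\phi_a\times\phi_s\in P.
\]
Thus the derivatives of $\phi$ and $\eta$, and hence of $\phi\times\eta$,
lie in $P$. The derivatives of $\phi\wedge\eta\wedge(\phi\times\eta)$ are
therefore multiples of it, so $P$ is constant on $U$.

Now $\phi$ and $\dd\psi$ take values in the fixed 3-plane $P$, so
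$\Phi(U\times\R)$ lies in a translate of $P$. By Lemma \ref{cont}, $N$ is
planar, a contradiction.
\end{proof}

\subsection{The main theorem}

We can now prove \cite[Th.~5.5]{Joyc}, in the following form.

\begin{thm}\label{main}
Let\/ $N$ be a non-planar, r-oriented, ruled SL\/ $3$-fold in $\C^3$, given
by $\phi:\Sigma\to{\cal S}^5$ and\/ $\psi:\Sigma\to\C^3$. Then $\Sigma$ has a
unique complex structure such that in every local holomorphic coordinate
$s+it$ we have
\begin{gather}
\omega(\phi,\phi_s)=\omega(\phi,\psi_s)=0,\label{eqA}\\
\phi_t=\phi\times\phi_s\quad\text{and}\quad
\psi_t=\phi\times\psi_s+f\phi\label{eqB}
\end{gather}
for some real function $f$. Moreover:
\begin{itemize}
\item[\rm(a)] Wherever $\phi$ is an immersion, the holomorphic coordinates
are exactly the oriented conformal coordinates.
\item[\rm(b)] The map $\phi$ is real analytic, and so is $\psi$ if it is
normalized. The function $f$ is real analytic whenever $\psi$ is.
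\end{itemize}
Conversely, any r-oriented ruled\/ $3$-fold for which \eqref{eqA} and\/
\eqref{eqB} hold in some coordinates near each point of\/ $\Sigma$ is special
Lagrangian.
\end{thm}

\begin{proof} Every point of $\Sigma$ has a neighbourhood $U$ with
$U\times\{c\}$ regular for some $c$. Shrinking $U$, use (I) to choose
coordinates with $J_{\sigma,c}\pd_s=\pd_t$. By Proposition \ref{key} and
\eqref{J}, we have $J_{\sigma,r}\pd_s=\pd_t$ at every regular point over
$U$. So $J_{\sigma,r}$ is independent of $r$, and makes $\Sigma$ a Riemann
surface. Proposition \ref{key} now applies locally in any holomorphic
coordinate, and gives \eqref{eqB}. Uniqueness holds because \eqref{eqB}
implies $J_{\sigma,r}\pd_s=\pd_t$. Also $\omega(\phi,r\phi_s+\psi_s)=0$ for
an interval of values of $r$, which gives \eqref{eqA}.

For the converse, \eqref{eqA} and \eqref{eqB} give $\omega(\phi,\Phi_s)=0$
and $\Phi_t=\phi\times\Phi_s+f\phi$. So at a regular point
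$T_{\sigma,r}=\an{\phi,\Phi_s,\phi\times\Phi_s}$, which is special Lagrangian
by Lemma \ref{alg}(b).

For (a), Lemma \ref{alg} shows that $\phi_t=\phi\times\phi_s$ is orthogonal
to $\phi_s$ and has the same length, and
$\Re\Omega(\phi,\phi_s,\phi_t)=|\phi_t|^2>0$. So our complex structure is the
one defined by $\phi^*(g)$ and Joyce's orientation.

For (b), let $\xi$ be $\phi$ or the normalized $\psi$. In either case
$\omega(\phi,\xi_s)=0$, so that
$\phi\times(\phi\times\xi_s)=-\xi_s+g(\phi,\xi_s)\phi$ by Lemma \ref{alg}.
Thus \eqref{eqB} and its cross product with $\phi$ read
\[
\xi_t=\phi\times\xi_s+g(\phi,\xi_t)\phi,\qquad
\xi_s=-\phi\times\xi_t+g(\phi,\xi_s)\phi.
\]
Here $g(\phi,\phi_a)=0$ and $g(\phi,\psi_a)=-g(\phi_a,\psi)$.
Differentiating and adding, we find
\begin{align*}
\phi_{ss}+\phi_{tt}&=-2\,\phi_s\times\phi_t,\\
\psi_{ss}+\psi_{tt}&=\phi_t\times\psi_s-\phi_s\times\psi_t
-\bigl(g(\phi_s,\psi)\phi\bigr)_s-\bigl(g(\phi_t,\psi)\phi\bigr)_t.
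\end{align*}
By (II), the first equation shows that $\phi$ is real analytic, and then the
second shows that $\psi$ is. Finally, $f=g(\phi,\psi_t)$ for any choice
of~$\psi$.
\end{proof}

In the setting of \cite[\S 5]{Joyc}, the surface $\Sigma$ already has a real
analytic structure. It agrees with ours, since $\phi$ is an analytic
immersion for both. For fixed $\phi$, equations \eqref{eqA} and \eqref{eqB}
are linear in $\psi$, as $f=g(\phi,\psi_t)$. This is the vector space
structure found by Joyce on the ruled SL 3-folds with a given asymptotic
cone.

\section{Holomorphic vector fields}
\label{s6}

For completeness we deduce \cite[Th.~6.1]{Joyc}. The calculation is
essentially Joyce's, but using \eqref{leib} there is no need to treat the
zeros of the vector field separately.

\begin{thm}
Let\/ $\phi:\Sigma\to{\cal S}^5$ be an immersion whose cone
$\{r\,\phi(\sigma)\}$ is special Lagrangian, and make $\Sigma$ a Riemann
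surface using oriented conformal coordinates. If\/ $w$ is a holomorphic
vector field on $\Sigma$, then the ruled\/ $3$-fold given by $\phi$ and\/
$\psi=\dd\phi(w)$ is special Lagrangian.
\end{thm}

\begin{proof} In oriented conformal coordinates $P=\an{\phi,\phi_s,\phi_t}$
is an SL 3-plane. So $\omega(\phi,\phi_s)=0$, and Lemma \ref{alg}(a) gives
\[
\phi\times\phi_s=\phi_t,\qquad \phi\times\phi_t=-\phi_s,\qquad
\phi_s\times\phi_t=|\phi_s|^2\phi.
\]
Hence $D\phi=0$, and by \eqref{comm} we have $D(\phi_s)=0$ and
$D(\phi_t)=-|\phi_s|^2\phi$. Write $w=u\,\pd_s+v\,\pd_t$, with $u+iv$
holomorphic. Then $\psi=u\phi_s+v\phi_t$, and \eqref{leib} gives
\[
D\psi=(u_t+v_s)\phi_s+(v_t-u_s)\phi_t-v|\phi_s|^2\phi=-v|\phi_s|^2\phi.
\]
Also $\psi\in P$, so
$\omega(\phi,\psi_s)=\pd_s\bigl(\omega(\phi,\psi)\bigr)-\omega(\phi_s,\psi)=0$.
Thus \eqref{eqA} and \eqref{eqB} hold, and the converse part of Theorem
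\ref{main} applies.
\end{proof}

\end{document}
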